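\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{A Short Proof for the Least Overlap-Free Word\\ Over the Natural Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\w}{\mathbf{w}}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Guay-Paquet and Shallit: iterating an explicit morphism $\varphi$ produces the lexicographically least infinite overlap-free word over $\N$, and also the least overlap-free word that runs from a letter $h$ to a letter $k \geq h$. The hard step is to show that $\varphi$ preserves overlap-freeness. We do this by looking at the largest letter of the preimage, and using the fact that no factor of length one or two occurs just once in an overlap.
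\end{abstract}

\section{Introduction}

An \emph{overlap} is a word $cycyc$ in which $c$ is a letter and $y$ is a word, possibly empty; the English word \texttt{alfalfa} is an example. Thue \cite{Thue} showed that an infinite word on two letters can avoid overlaps altogether. Over the alphabet $\N$ one can avoid them greedily, by always writing the smallest number that does not complete an overlap. This produces the word
\[\w_{2^+} = 001001100100200100110010021001002\cdots.\]
Guay-Paquet and Shallit \cite{GS} discovered that $\w_{2^+} = \varphi^\omega(0)$ for a morphism $\varphi$ that preserves both overlap-freeness and a minimality property called irreducibility. They also proved that, for $h \leq k$, the least overlap-free word with first letter $h$ and last letter $k$ is $\varphi^{k-h}(h)$. Their paper led to work on fractional powers \cite{RSh,PR,RSt} and on squarefree words with a prescribed prefix \cite{Berera}, but we know of no other proof of these results.

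The difficulty in \cite{GS} lies in showing that an overlap in $\varphi(w)$ lines up with the images of the letters of $w$. The argument there starts from the image containing the last letter of the overlap, compares it with the image found one period earlier, and aligns the two through a chain of inequalities between their endpoints.

We avoid this analysis by considering the largest letter $h$ of $w$, after discarding the letters whose images miss the overlap. If the overlap contains $h+1$, then it is already aligned, since this letter occurs only at the ends of images. If not, then it cannot cross from one image into another, since the last crossing would give a two-letter factor that occurs only once. This dichotomy, Lemma~\ref{descent}, is our contribution. With it, a single induction in Section~\ref{main} gives all the results stated above.

The morphism, the notion of irreducibility, and the ideas behind Lemmas~\ref{form} and~\ref{irredstep} and the two corollaries come from \cite{GS}; we prove everything that we use. Decoding an image from either end is a standard technique for marked morphisms (see, for example, Frid \cite{Frid}), and it appears in \cite{GS} as well. Largest letters, and two-letter factors at the boundaries of images, were used by Berera et al.\ \cite{Berera} to show that certain other words over $\N$ are squarefree.

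\section{Notation}

All words are over $\N = \{0,1,2,\ldots\}$, and $\epsilon$ is the empty word. The $i$th letter of $w$ is $w[i]$, counting from 1, and $w[i \ldots j]$ is the factor from position $i$ to position $j$. A dot denotes concatenation. In the lexicographic order, a word precedes its extensions, and otherwise two words are compared at the first position where they differ.

If $x = cycyc$ is an overlap, we call $n = |cy|$ its \emph{period}. Thus $|x| = 2n+1$, and $x[i] = x[i+n]$ for $1 \leq i \leq n+1$. In particular:
\begin{equation}\label{twice}
\text{every factor of $x$ of length 1 or 2 occurs again in $x$, at distance $n$.} \tag{$*$}
\end{equation}
Indeed, we can shift the factor to the right if it starts at a position $i \leq n$, and to the left otherwise.

A \emph{morphism} is a map $\varphi \colon \N^* \to \N^*$ that respects concatenation. The images of the successive letters of $w$ are the \emph{blocks} of $\varphi(w)$.

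\section{Irreducible words}
\label{irred}

Following \cite{GS}, we call $v$ \emph{irreducible at position $p$} if $v[1 \ldots p-1] \cdot c$ ends with an overlap for every letter $c < v[p]$. A word is \emph{irreducible} if this holds at all its positions, and \emph{irreducible after the first position} if it holds at all positions $p \geq 2$.

Two consequences of the definition will be useful. First, if $v$ is irreducible at $p$, then any word containing $v[1 \ldots p]$ is irreducible at the corresponding position. Second, suppose that $z$ is overlap-free, that $v$ and $z$ first differ at position $p$, and that $v$ is irreducible at $p$. Then $z[p] < v[p]$ is impossible, so $v < z$.

\section{The morphism}

We define $\varphi$ together with a sequence of words $u_h$, where every letter of $u_h$ is less than $h$.

\begin{definition}\label{def}
Let $u_0 = \epsilon$, and for $h = 0, 1, 2, \ldots$ in turn, let
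\[\varphi(h) = h\,u_h\,h\,u_h \cdot (h+1), \qquad u_{h+1} = \varphi(u_h) \cdot h\,u_h\,h\,u_h.\]
\end{definition}

The word $\varphi(u_h)$ involves only $\varphi(0), \ldots, \varphi(h-1)$, whose letters are at most $h$. So $u_{h+1}$ is well defined, and its letters are less than $h+1$. The first images are
\[\varphi(0) = 001, \qquad \varphi(1) = 1001002, \qquad \varphi(2) = 200100110010020010011001003.\]

\begin{lemma}\label{form}
For every $h \in \N$,
\begin{enumerate}[(a)]
	\item $\varphi(h)$ has first letter $h$ and last letter $h+1$, and its other letters are at most $h$;
	\item $h\,u_h$ ends with $0$;
	\item $\varphi^h(0) = u_h\,h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Parts (b) and (c) hold for $h = 0$, and pass from $h$ to $h+1$ because $u_{h+1}$ ends with $h\,u_h$ and $\varphi(u_h\,h) = u_{h+1} \cdot (h+1)$.
\end{proof}

By (c), we obtain $\varphi(h)$ from $\varphi^h(00) = u_h\,h\,u_h\,h$ by moving the last letter to the front and appending $h+1$. This is the recursion that defines the morphism in \cite{GS}, so the two morphisms are the same.

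\section{The least overlap-free words}
\label{main}

The next two lemmas reduce questions about $\varphi(w)$ to the same questions about $w$ and the words $u_h\,h$.

\begin{lemma}\label{irredstep}
Suppose that $u_h\,h$ is irreducible for every letter $h$ of $w$. Then $\varphi(w)$ is irreducible at each position that does not start a block. It is irreducible at the start of the $p$th block whenever $w$ is irreducible at $p$.
\end{lemma}

\begin{proof}
In a block $h \cdot u_h\,h \cdot u_h \cdot (h+1)$, every position but the first and last inherits irreducibility from $u_h\,h$. Lowering the last letter to $c < h$ gives the suffix $u_h\,c$, which ends with an overlap by hypothesis. Lowering it to $h$ turns the whole block into an overlap.

The $p$th block starts with $w[p]$. If $w[1 \ldots p-1] \cdot c$ ends with $cycyc$, then $\varphi(w[1 \ldots p-1]) \cdot c$ ends with $\varphi(cy)\,\varphi(cy)\,c$. This is an overlap, since $\varphi(cy)$ starts with $c$.
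\end{proof}

\begin{lemma}\label{descent}
If $\varphi(w)$ contains an overlap, then so does $w$, or so does $u_h$ for some letter $h$ of $w$.
\end{lemma}

\begin{proof}
Fix an occurrence of an overlap $x$, of period $n$, in $\varphi(w)$. Replacing $w$ by a factor, we may assume that $x$ meets every block. Let $h$ be the largest letter of $w$. By Lemma~\ref{form}(a), the letter $h+1$ occurs in $\varphi(w)$ precisely at the ends of the blocks $\varphi(h)$.

\medskip\noindent
\emph{Case 1: $x$ contains $h+1$.} Then $x[i] = x[i+n] = h+1$ for some $i \leq n$. Both positions end blocks, so
\[x = s \cdot \varphi(y) \cdot t, \qquad |s| = i, \quad |\varphi(y)| = n,\]
where $\varphi(y)$ consists of whole blocks. Write $y = y_1\,c\,y_2$, where the block of this $c$ contains the middle letter $x[n+1]$. By periodicity,
\begin{align*}
	t &= x[i+1 \ldots n+1] = \varphi(y_1) \cdot (\text{a nonempty prefix of } \varphi(c)), \\
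	s &= x[n+1 \ldots n+i] = (\text{a nonempty suffix of } \varphi(c)) \cdot \varphi(y_2).
\end{align*}
A block is determined by its first letter, so reading $t$ forwards shows that $y$ is followed in $w$ by $y_1\,c$. A block is also determined by its last letter, so reading $s$ backwards shows that $y$ is preceded by $c\,y_2$. Hence $w$ contains the overlap $c\,y_2 \cdot y_1\,c\,y_2 \cdot y_1\,c$.

\medskip\noindent
\emph{Case 2: $x$ does not contain $h+1$.} Since $x$ contains the end of every block except perhaps the last, only the last block can be $\varphi(h)$. Thus $w = vh$, where the letters of $v$ are less than $h$, and $x$ lies in
\[\varphi(v) \cdot h\,u_h\,h\,u_h.\]
Suppose $v \neq \epsilon$. Then $x$ contains the factor $bh$ formed by the last letter $b$ of $\varphi(v)$ and the first displayed $h$, and $b \neq 0$ because $b$ ends a block. Any other $h$ in this word either ends a block $\varphi(h-1)$ or is the second displayed $h$, so it is preceded by $0$, by Lemma~\ref{form}(b). Thus $bh$ occurs only once in $x$, contrary to \eqref{twice}.

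So $x$ lies in $h\,u_h\,h\,u_h$. If it contained $h$, then \eqref{twice} would give $n = |h\,u_h|$, and $x$ would be too long to fit. Therefore $x$ is a factor of $u_h$.
\end{proof}

\begin{theorem}\label{preserve}
The morphism $\varphi$ preserves each of the following properties of a word: being overlap-free, being irreducible, and being irreducible after the first position.
\end{theorem}

\begin{proof}
By Lemmas~\ref{irredstep} and~\ref{descent}, it suffices to show that every word $u_k\,k$ is overlap-free and irreducible. This is clear for $u_0\,0 = 0$. If it holds for all indices up to $k$, apply the same two lemmas to $w = u_k\,k$, whose letters are at most $k$. They show that $\varphi(w) = u_{k+1} \cdot (k+1)$ is overlap-free and irreducible.
\end{proof}

\begin{corollary}
The lexicographically least infinite overlap-free word over $\N$ is $\w_{2^+} = \varphi^\omega(0)$.
\end{corollary}

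\begin{proof}
Since $\varphi(0) = 001$, each word $\varphi^k(0)$ is a proper prefix of the next, so they have an infinite limit $\varphi^\omega(0)$. It is overlap-free and irreducible by Theorem~\ref{preserve}, which says exactly that each of its letters is the greedy choice. By Section~\ref{irred}, every other infinite overlap-free word is larger.
\end{proof}

\begin{corollary}
For $0 \leq h \leq k$, the lexicographically least overlap-free word over $\N$ with first letter $h$ and last letter $k$ is $\varphi^{k-h}(h)$.
\end{corollary}

\begin{proof}
Let $v = \varphi^{k-h}(h)$. By Theorem~\ref{preserve}, it is overlap-free and irreducible after the first position. By repeated use of Lemma~\ref{form}(a), it starts with $h$ and ends with $k$, and its letters before the last are less than $k$. Let $z$ be any overlap-free word with first letter $h$ and last letter $k$. Then $z$ is not a proper prefix of $v$. So either $v$ is a prefix of $z$, or the two first differ at a position $p \geq 2$ and Section~\ref{irred} applies. In both cases $v \leq z$.
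\end{proof}

\section{Further remarks}

It is mentioned in \cite{GS}, without details, that the results extend to the words $(cy)^r c$ for any integer $r \geq 2$. Our proof adapts to this setting on replacing $h\,u_h\,h\,u_h$ by $(h\,u_h)^r$ and each overlap $cycyc$ by $(cy)^r c$. Only two steps of Lemma~\ref{descent} need a further change. In Case~1 the factorization becomes $x = s \cdot \varphi(y)^{r-1} \cdot t$, and decoding gives $c\,y_2 \cdot y^{r-1} \cdot y_1\,c = (c\,y_2\,y_1)^r c$. At the end of Case~2, an occurrence of $h$ in $x$ makes $n$ a multiple of $|h\,u_h|$, so $x$ is again too long.

Our argument relies on having a morphism in which the largest letter marks the end of a block. It does not address the question, raised in \cite{GS,RSh}, of whether the least word over $\N$ avoiding all exponents $\geq 5/2$ uses only finitely many letters.

\end{document}
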